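\documentclass[11pt]{amsart}
\usepackage{mathpazo,amsmath,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Comp}{\mathscr{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Typical pseudo-Anosovs are ratio-optimising]{A model for large genus translation surfaces and the genericity of ratio-optimising pseudo-Anosovs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ratio-optimising pseudo-Anosovs have density one in every non-hyperelliptic component of every stratum of Abelian differentials of large genus $g$. For almost all closed Teichm\"uller geodesics in the component, the ratio of Teichm\"uller to curve graph translation length is at most $(3+o(1))\log g$, which is within a factor $3+o(1)$ of the least value possible. The proof rests on an explicit description of the Masur-Veech measure, valid for all strata. As the genus grows, this measure has the same negligible events as a model built from a random pair of cyclic permutations and independent uniform and exponential variables. We also deduce that a random translation surface is filled by its vertical trajectories in nearly optimal time.
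\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. A pseudo-Anosov homeomorphism $f$ of $S$ has a translation length $\ell_\T(f)$ in Teichm\"uller space, equal to the logarithm of its dilatation, and an asymptotic translation length $\ell_\C(f)$ in the curve graph $\C(S)$. We write $\tau(f)=\ell_\T(f)/\ell_\C(f)$. Masur-Minsky \cite{MM} proved that the systole map $\sys:\T(S)\to\C(S)$ is coarsely Lipschitz, and Gadre-Hironaka-Kent-Leininger \cite{GHKL} showed that the best Lipschitz constant is comparable to $1/\log g$. It follows that $\tau(f)$ is at least a fixed multiple of $\log g$. Indeed, Aougab's bound on the intersection number of distant curves \cite[Theorem 1.2]{Aou} gives $\tau(f)\geq(1-o(1))\log g$ for every $f$. Pseudo-Anosovs with $\tau(f)=O(\log g)$ are called \emph{ratio-optimising}.

\subsection*{Ratio-optimising pseudo-Anosovs}
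Aougab-Taylor \cite{AT} found infinitely many conjugacy classes of ratio-optimisers with their axes in a single Teichm\"uller disk. By constructing small square-tiled surfaces with one horizontal and one vertical cylinder, Jeffreys \cite{J1} showed that such a disk can be found in every connected component of every stratum $\calH(m_1,\ldots,m_r)$ of Abelian differentials. See \cite{J2,Ba} for further work on the two translation lengths.

These examples lie on Teichm\"uller curves, and so form an exponentially small proportion of the closed Teichm\"uller geodesics in a component. This leaves open whether ratio-optimisers are rare or typical. Our main result is that they are typical.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a $g_0$ such that the following holds for every non-hyperelliptic component $\Comp$ of every stratum of Abelian differentials of genus $g\geq g_0$.
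\begin{enumerate}
\item Among the closed Teichm\"uller geodesics in $\Comp$ of length at most $R$, the proportion whose pseudo-Anosov $f$ satisfies $\tau(f)\leq(3+\epsilon)\log g$ tends to $1$ as $R\to\infty$.
\item For almost every $X\in\Comp$, the Teichm\"uller geodesic $g_tX$ satisfies
\[\liminf_{t\to\infty}\frac{d_\C(\sys(X),\sys(g_tX))}{t}\geq\frac1{(3+\epsilon)\log g}.\]
\end{enumerate}
\end{theorem}

That is, the Lipschitz constant of the systole map is realised, up to an absolute factor, by almost every geodesic. We do not expect the constant $3$ to be optimal, and we prove nothing about the hyperelliptic components.

\subsection*{A model for the Masur-Veech measure}
Theorem~\ref{main} requires control of \emph{every} long trajectory on a typical surface, uniformly in the genus. Earlier work on the Masur-Veech measure in large genus includes the asymptotics of volumes and Siegel-Veech constants \cite{Agg,CMSZ}, the statistics of short saddle connections \cite{MRR}, and local limits \cite{BRV}. We obtain a description of the whole surface.

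Choose a surface $X$ at random in a stratum, and a horizontal segment $I$ of given length starting at a random point of $X$. The first return of the vertical flow to $I$ cuts $X$ into $n=2g+r+1$ rectangles. Their bases occur along $I$ in a cyclic order $\sigma$, and their tops in a cyclic order $\sigma'$. The cycle type of $\sigma'\sigma^{-1}$ is determined by the stratum. The right side of the $j$th rectangle is divided between two neighbours in proportions $p_j$ and $1-p_j$, and its area is a number $\xi_j$. These data determine $(X,I)$, and we denote their law by $\MM$.

Let $\PP$ be the law under which the pair $(\sigma,\sigma')$ is uniform among those with the required cycle type, the $p_j$ are independent and uniform in $[0,1]$, and the $\xi_j$ are independent exponential variables. The precise definitions are given in Section~\ref{net}.

\begin{theorem}\label{model}
Along any sequence of strata with genus tending to infinity, $\MM$ and $\PP$ are mutually contiguous. That is, a sequence of events has $\MM$-probability tending to zero if and only if it has $\PP$-probability tending to zero.
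\end{theorem}

\subsection*{Filling by trajectories}
By a \emph{segment} on a translation surface we mean an open straight line segment containing no zeros. Theorem~\ref{model} has the following consequence.

\begin{theorem}\label{fill}
Fix $\epsilon>0$. Let $X$ be a Masur-Veech random surface of unit area in a non-hyperelliptic component of genus $g$, and let $I$ be the horizontal segment of length $\ell$ starting at a uniformly random point. With probability tending to $1$ as $g\to\infty$, uniformly in the component and in $\ell$,
\begin{enumerate}
\item every vertical segment of length $(\log g)^{10}/\ell$ meets $I$;
\item every horizontal segment of length $g^{1/2+\epsilon}$ meets every vertical segment of length $g^{1/2+\epsilon}$;
\item there is no saddle connection of length at most $g^{-1-\epsilon}$.
\end{enumerate}
\end{theorem}

The mean return time to $I$ is $1/\ell$, so (1) is optimal up to the logarithmic factor.

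\subsection*{Sketch of proof}
The heights of the rectangles form the invariant vector of the Markov chain $P$ that moves from $j$ to $\sigma(j)$ with probability $p_j$, and otherwise to $\sigma'(j)$. We compute the density of $\MM$ with respect to $\PP$ exactly. Its main factor is the reciprocal of the determinant of $1-P$, with the zero eigenvalue removed.

One might try to bound this density from above, but it can be exponentially large on badly connected surfaces. Instead we bound it from \emph{below} on the configurations that are typical for $\PP$. These turn out to carry a total volume of $(4-o(1))/\prod(m_i+1)$. By Aggarwal's theorem this is the volume of the entire stratum, and so nothing is left for the other configurations.

Several ingredients come from elsewhere. The coordinates are a version of Veech's zippered rectangles \cite{V}. Under $\PP$ the chain $P$ is a random walk in a Dirichlet environment, and we use Sabot's change of variables and his method of time reversal and flows \cite{Sa,ST}. Counting collisions of walks to prove mixing follows \cite{BS,BCS}. The limiting density has the form familiar from the small subgraph conditioning of Robinson-Wormald and Janson \cite{RW,Jan}. Finally, the use of balance times to measure progress in the curve graph is due to Masur-Minsky \cite{MM}.

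\subsection*{Plan of the paper}
Section~\ref{back} states the results on strata that we need. The model is defined, and the density computed, in Section~\ref{net}. Theorem~\ref{model} is proved in Section~\ref{comp}, and Theorems~\ref{fill} and~\ref{main} in Section~\ref{ratio}.

\section{Moduli space of Abelian differentials}\label{back}

Let $\mu=(m_1,\ldots,m_r)$, with $m_i\geq1$ and $\sum m_i=2g-2$, and put
\[n=3+\sum(m_i+1)=2g+r+1.\]
Note that $2g<n<4g$. All asymptotic statements refer to $g\to\infty$ and are uniform in $\mu$. We say that an event holds \emph{with high probability} if its probability tends to $1$.

\subsection{Volumes}
The stratum $\calH(\mu)$, with its zeros labelled, has complex dimension $d=n-2$. Period coordinates give it a Lebesgue measure $\Leb$, normalised so that the lattice of integer periods has covolume one. The Masur-Veech volume is defined by
\[\Leb\{X:\area(X)\leq a\}=\frac{\Vol(\mu)}{2d}\,a^d.\]

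\begin{theorem}[\cite{Agg}, Theorem 1.4]\label{vol}
We have $\Vol(\mu)\prod(m_i+1)=4+O(1/g)$.
\end{theorem}

A stratum has at most two non-hyperelliptic components, distinguished by spin parity \cite{KZ}. The ratio of the odd to the even volume tends to $1$ \cite[Theorem 1.6]{CMSZ}, and the volumes of the hyperelliptic components are $O(\pi^{2g}/(2g)!)$ \cite{AEZ}. Hence, for large $g$, every non-hyperelliptic component carries at least a third of the volume of its stratum.

\subsection{Closed geodesics}
Let $\nu$ be the Masur-Veech probability measure on the unit area surfaces in a component $\Comp$. It is invariant under $\mathrm{SL}(2,\mathbb R)$, and is ergodic for the Teichm\"uller flow $g_t=\mathrm{diag}(e^t,e^{-t})$ \cite{Ma,V}. A closed orbit $\gamma$ determines a conjugacy class of pseudo-Anosovs $f$, with $\ell_\T(f)$ equal to the period. Let $\nu_\gamma$ be the invariant probability measure on $\gamma$, and let $\Gamma(R)$ be the set of closed orbits of period at most $R$. Hamenst\"adt's equidistribution theorem and the count of Eskin-Mirzakhani-Rafi together give the following.

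\begin{theorem}[\cite{Ham,EMR}]\label{equi}
As $R\to\infty$, the average of $\nu_\gamma$ over $\gamma\in\Gamma(R)$ converges to $\nu$ against bounded continuous functions.
\end{theorem}

Nothing below changes if each Abelian differential is identified with its negative.

\section{Rectangle decompositions and networks}\label{net}

\subsection{The model}
Fix a permutation $c$ of $\{1,\ldots,n\}$ with cycles of lengths $m_1+1,\ldots,m_r+1$ and $3$. The $i$th cycle is assigned to the $i$th zero, and the last is written $(l\ u\ w)$. Note that $c$ is even and has no fixed points. Let $\mathcal S$ be the set of $n$-cycles $\sigma$ for which $\sigma'=c\sigma$ is also an $n$-cycle.

Each $\sigma\in\mathcal S$ defines a directed graph $G_\sigma$ with edges $j\to\sigma(j)$ and $j\to\sigma'(j)$. We think of the two kinds of edge as having two \emph{colours}. Put
\[u'=\sigma^{-1}(u),\qquad l'=\sigma^{-1}(w),\qquad w'=\sigma^{-1}(l).\]
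The $\sigma$-edge $u'\to u$ and the $\sigma'$-edge $l'\to l$ are called \emph{null}.

A \emph{network} is a triple $(\sigma,p,\xi)$, where $\sigma\in\mathcal S$, $\xi_j>0$ for all $j$, $p_{u'}=0$, $p_{l'}=1$, and $p_j\in(0,1)$ for all other $j$. Under $\PP$, the cycle $\sigma$ is uniform in $\mathcal S$, the free $p_j$ are independent and uniform, and the $\xi_j$ are independent exponentials of mean one.

Let $P$ be the stochastic matrix with $P(j,\sigma(j))=p_j$ and $P(j,\sigma'(j))=1-p_j$. The null edges are exactly those with probability zero. When $1$ is a simple eigenvalue of $P$, we define $h$ by
\[hP=h,\qquad\sum h_j=2n,\]
and we let $\Delta$ be the product of $1-z$ over the other eigenvalues $z$ of $P$. When $P$ is irreducible we have $h_j>0$, and we put
\[\Lambda=\sum_j\xi_j/h_j.\]

\subsection{From networks to surfaces}
Suppose that $P$ is irreducible, and let $\ell>0$. Take rectangles $R_j$ of heights and widths
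\begin{equation}\label{dims}
q_j=th_j,\qquad\lambda_j=\xi_j/q_j,\qquad\text{where }t=\Lambda/\ell.
\end{equation}
Attach their bases to the upper side of an interval $I$ of length $\ell$, in the order $u,\sigma(u),\ldots,u'$. Attach their tops to the lower side of $I$, in the order $l,\sigma'(l),\ldots,l'$. Glue the lowest portion of the right side of $R_j$, of length $p_jq_j$, to the lowest portion of the left side of $R_{\sigma(j)}$. Glue the rest of that right side to the highest portion of the left side of $R_{\sigma'(j)}$. The equation $qP=q$ says that the left sides are exactly used up.

Each left side contains one division point. Turning around it through an angle $2\pi$ leads from $R_j$ to $R_{c(j)}$, so the $i$th cycle of $c$ gives a zero of order $m_i$. The cycle $(l\ u\ w)$ gives two regular points, namely the endpoints of $I$. We obtain a surface $X\in\calH(\mu)$ of area $\sum\xi_j$ containing a horizontal segment $I$.

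Conversely, let $X\in\calH(\mu)$, let $x\in X$, and let $I$ be the horizontal segment of length $\ell$ running to the right from $x$. For almost every $(X,x,\ell)$ the vertical flow is minimal, and no vertical segment joins two of the zeros and endpoints of $I$. The return map to $I$ then has $\sum(m_i+1)+2$ discontinuities, and its $n$ flow boxes are rectangles glued as above \cite{V}. Here $R_u$ and $R_l$ have $x$ as their lower and upper left corners, while $R_w$ has the other endpoint of $I$ on its left side. There are exactly $\prod(m_i+1)$ ways to number the rectangles so that $\sigma'\sigma^{-1}$ is our fixed $c$, with its cycles assigned to the correct zeros.

We now define $\MM$. Choose $(X,x)$ with law proportional to $e^{-\area(X)}\,d\!\Leb(X)\,dx$, choose one of the numberings uniformly, and let $\MM$ be the law of the resulting network. It does not depend on $\ell$, since $g_t$ preserves the law of $(X,x)$ and the network. Rescaled to unit area, $X$ has the Masur-Veech distribution on the stratum and is independent of $\area(X)$, and $x$ is uniform in $X$.

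\subsection{The density}
Fix $\sigma$ such that the non-null edges form a strongly connected graph. The glued lengths $p_jq_j$ and $(1-p_j)q_j$ form a positive circulation $z$ on this graph. Every positive circulation arises from a unique $p$ and $t>0$, with $q=th$. Let $dz$ be Lebesgue measure on circulations, normalised by the integer ones. The following is a case of Sabot's change of variables; see \cite[Section 3.2]{ST}.

\begin{lemma}\label{jac}
We have
\[dz=\frac{2n}{\Delta}\Big(\prod_{j\neq u',l'}q_j\Big)\,dp\,dt.\]
\end{lemma}

\begin{proof}
The incidence matrix of a graph is totally unimodular. Hence $dz$ is Lebesgue measure on all the edge lengths, multiplied by a delta function for conservation at each vertex other than $1$. At each $j\neq u',l'$, we replace the two outgoing lengths by $(p_j,q_j)$, with Jacobian $q_j$. The conservation laws become $(q(1-P))_j=0$ for $j\neq1$. Integrating out $q_2,\ldots,q_n$ leaves $dq_1/\Delta_1$, where $\Delta_j$ is the $j$th principal minor of $1-P$ of size $n-1$. These minors are proportional to the $h_j$ and sum to $\Delta$. So $\Delta_1=\Delta h_1/2n$, and $dq_1=h_1\,dt$.
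\end{proof}

\begin{proposition}\label{dens}
The density $Y$ of $\MM$ with respect to $\PP$ vanishes when $P$ is reducible. Otherwise
\[Y=(2+o(1))\cdot\frac n\Lambda\cdot\frac1{h_{u'}h_{l'}\Delta},\]
where the first factor depends only on $\mu$.
\end{proposition}

\begin{proof}
Consider periods relative to the zeros and the two endpoints of $I$. Their real parts depend linearly on the widths $\lambda$, and are all integers exactly when the widths are. Their imaginary parts depend linearly on $z$, and are all integers exactly when $z$ is integral. Hence $d\!\Leb(X)\,dx\,d\ell=d\lambda\,dz$ for each $\sigma$.

By \eqref{dims}, we have $d\lambda=d\xi/\prod q_j$, and $t^{-2}dt=\Lambda^{-1}d\ell$ for fixed $p$ and $\xi$. Lemma~\ref{jac} now gives
\[e^{-\area(X)}\,d\!\Leb(X)\,dx\,d\ell=\frac{2n}{\Lambda\,h_{u'}h_{l'}\Delta}\,e^{-\sum\xi_j}\,d\xi\,dp\,d\ell.\]
For fixed $\ell$, the total mass on the left is
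\[\int\area(X)\,e^{-\area(X)}\,d\!\Leb(X)=\tfrac12(n-2)!\,\Vol(\mu).\]
Taking account of the numberings, we obtain
\[Y=\frac{|\mathcal S|}{\tfrac12(n-2)!\,\Vol(\mu)\prod(m_i+1)}\cdot\frac{2n}{\Lambda\,h_{u'}h_{l'}\Delta}.\]
Lemma~\ref{local} below shows that $|\mathcal S|=(2+o(1))(n-2)!$. The result then follows from Theorem~\ref{vol}.
\end{proof}

\section{Comparison of the model with the Masur-Veech measure}\label{comp}

In this section we prove Theorem~\ref{model}. All probabilities and expectations refer to $\PP$. We put
\[k_0=\lceil(\log n)^2\rceil,\qquad L=\lceil(\log n)^4\rceil.\]

\subsection{Outline of proof}
We first show that, although $c\sigma$ is required to be a cycle, $\sigma$ looks locally like a uniform permutation. This allows us to prove that $P$ mixes rapidly and to find the distribution of the heights. We then show that $\Lambda/n\to1$, and bound $1/\Delta$ from below in terms of the short cycles of $G_\sigma$. The result is a limiting lower bound for $Y$ whose mean is exactly one.

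\subsection{Exploring the graph}

\begin{lemma}\label{local}
We have $|\mathcal S|=(2+O(1/n))(n-2)!$. Let $\alpha$ be an injection from a set of $k\leq n^{1/3}$ vertices into the vertex set. If $\alpha$ or $c\alpha$ contains a cycle, then no $\sigma\in\mathcal S$ extends $\alpha$. Otherwise
\[\PP(\sigma\text{ extends }\alpha)=n^{-k}\big(1+O(k^2/n)\big).\]
\end{lemma}

\begin{proof}
Let $c'$ be a permutation of $N$ points with cycle lengths $\ell_i$. Boccara \cite{Bo} proved that the product of $c'$ with a uniform $N$-cycle is an $N$-cycle with probability
\[\int_0^1\prod_i\big(s^{\ell_i}-(s-1)^{\ell_i}\big)\,ds.\]
Suppose that $c'$ is even and has $f\leq N/2$ fixed points. The integrand is then symmetric about $1/2$. For $s\leq N^{-3/4}$ it equals $(1-s)^{N-f}(1+O(Ns^2))$. For $N^{-3/4}\leq s\leq1/2$ its absolute value is at most $(s^2+(1-s)^2)^{(N-f)/2}$. So the probability is $(2/N)(1+O((f+1)/N))$. Taking $c'=c$ gives the first claim.

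Now suppose that neither $\alpha$ nor $c\alpha$ contains a cycle. A uniform $n$-cycle extends $\alpha$ with probability $(n-k-1)!/(n-1)!$. Let $D$ be the complement of the domain of $\alpha$, and $D'$ the complement of its image. An extension $\sigma$ is given by a bijection $\sigma_0:D\to D'$. Define bijections $\beta,\beta':D'\to D$ as follows. The map $\beta$ iterates $\alpha$ until it reaches $D$, and the map $\beta'$ applies $c$ and then iterates $c\alpha$ until it reaches $D$.

Then $\beta\sigma_0$ and $\beta'\sigma_0$ are the first return maps of $\sigma$ and $c\sigma$ to $D$, and have the same numbers of cycles as $\sigma$ and $c\sigma$. In particular, $c'=\beta'\beta^{-1}$ is even. It agrees with $c$ at all but $O(k)$ points, and so has $O(k)$ fixed points. Hence a uniform $n$-cycle extending $\alpha$ lies in $\mathcal S$ with probability $(2/n)(1+O((k+1)/n))$, and the lemma follows.
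\end{proof}

Call vertices $y$ and $y'$ \emph{close} if $y'=c^i(y)$ with $|i|\leq2$. We call $u,l,w,u',l',w'$ \emph{special}. With high probability, $u',l',w'$ are close neither to one another nor to $u,l,w$. From now on we condition on such a choice of $u',l',w'$. The estimate of Lemma~\ref{local} continues to hold for further values of $\sigma$.

We will reveal $G_\sigma$ gradually. A \emph{draw} at $j$ reveals $\sigma(j)$, and hence both out-neighbours $\sigma(j)$ and $c\sigma(j)$ of $j$. We call these two vertices \emph{siblings}. To run a random walk, we make a draw whenever it has to leave a vertex whose out-neighbours are unknown. A vertex has been \emph{seen} if it is special, is a starting point, or has been revealed by a draw. A draw, or a choice of a uniformly random starting point, is a \emph{collision} if its outcome is close to a vertex already seen. By Lemma~\ref{local}, when $m=O(n^{1/4})$ vertices have been seen, the next step is a collision with conditional probability $O(m/n)$.

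A \emph{bigon} is a pair of simple paths consisting of a common initial segment, two arcs with disjoint interiors, and a common final segment.

\begin{lemma}\label{one}
Suppose that an exploration from one starting point has at most one collision. Then the revealed graph that can be reached from the start contains at most one directed cycle. It contains at most two paths of a given length from the start to a given vertex, and if there are two then they form a bigon. If it contains a directed cycle or a bigon, then it contains no special vertex.
\end{lemma}

\begin{proof}
Before the collision the graph is a tree without special vertices, in which $y$ and $c(y)$ can both occur only as siblings. If the collision reaches a special vertex, then the graph remains a tree. Otherwise it adds at most two edges pointing into the tree. These have a common tail, and if there are two then their heads are siblings. So at most one of the heads is an ancestor of the tail. If one is, then there is a single directed cycle, and the lengths of different paths with the same ends differ by a non-zero multiple of its length. If neither is, then each vertex is reached by at most two paths, which form a bigon.
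\end{proof}

\subsection{Mixing and the distribution of heights}
Let $P_0$ be the simple random walk on $G_\sigma$, which gives probability $1/2$ to every edge, including the null ones. It is doubly stochastic. Let $Q$ denote either $P$ or $P_0$. Two walks at a common generic vertex take the same edge with average probability $\rho=2\,\EE p_j^2$. This is $2/3$ for $P$ and $1/2$ for $P_0$. Put
\[Z^k_y=\sum_iQ^k(i,y),\]
and let $\|Q^k\|^2$ denote the sum of the squares of the entries of $Q^k$.

\begin{lemma}\label{second}
For $y\notin\{u,l,w\}$ and $1\leq K\leq k\leq L$,
\[\EE\big[Z^K_yZ^k_y\big]=\frac{1-\rho^K}{2(1-\rho)}+\rho^K+O(L^6/n).\]
Moreover, $\EE\|Q^{k_0}\|^2\leq\dfrac1{2(1-\rho)}+o(1)$.
\end{lemma}

\begin{proof}
The first expectation is $n^2$ times the probability that two walks, of lengths $K$ and $k$ and with independent uniform starting points, both end at $y$. Declare $y$ to be seen from the outset. Each walk must then cause a collision, and three collisions have probability $O((L^2/n)^3)$.

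Suppose that each walk causes exactly one. The first walk must use its collision to reach $y$, and it cannot leave $y$ and return. The second must use its collision to join the first path, and must then follow it. So the two paths are simple, meet no special vertex before $y$, and coincide after they first meet.

We count such pairs that share exactly $t<K$ edges. Their union is a tree with $m=K+k-t$ edges, and specifies $m$ values of $\sigma$. By Lemma~\ref{local}, the factor $n^m$ for labelling its vertices cancels the probability that it occurs, up to a relative error $O(L^2/n)$. There are $2^{m-1}$ colourings, because the two edges that merge have different colours. The expected weight is $(\rho/2)^t2^{-(m-t)}$. So these pairs contribute $\rho^t/2$. In the same way, pairs sharing $K$ edges contribute $\rho^K$. Summing proves the first claim.

For the second claim, write $k=k_0$. Then $\EE\|Q^k\|^2$ is $n$ times the probability that two walks with a common uniform starting point end at the same vertex. Outcomes with two or more collisions contribute $O(L^4/n)$. By Lemma~\ref{one}, three cases remain.

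\emph{The paths form a bigon.} Let its common segments have lengths $t_1$ and $t_2$. A value of $\sigma$ is specified at every vertex but the last. The labels of the two siblings at the fork determine each other, so the powers of $n$ again cancel. The common segments contribute $\rho^{t_1+t_2}$, the fork contributes $1-\rho$, and the merging contributes $1/2$. The sum over $t_1$ and $t_2$ is at most $1/(2(1-\rho))+o(1)$.

\emph{The paths are equal and simple.} This contributes at most $n\rho^{k-2}=o(1)$.

\emph{The paths are equal and not simple.} The path then consists of an arc of length $t_1$, a run around a directed cycle of length $s$, and an arc of length $t_2$. It makes $m=\lfloor(k-t_1-t_2)/s\rfloor\geq1$ full turns, and its point of exit is determined by these lengths. The powers of $n$ cancel once more, and the contribution is at most
\[(1+o(1))\sum_{t_1,t_2,s}\rho^{t_1+t_2-1}\big(2\,\EE p_j^{2m}\big)^s.\]
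Each term is at most $\rho^{t_1+t_2+s-1}$ and tends to zero as $k\to\infty$. Hence the sum is $o(1)$.
\end{proof}

Let $J$ be the matrix with all entries $1/n$. Lemma~\ref{second} gives
\[\EE\|(1-J)Q^{k_0}\|^2=\EE\|Q^{k_0}\|^2-\frac1n\sum_y\EE\big(Z_y^{k_0}\big)^2\leq o(1).\]
So, with high probability, for both $Q=P$ and $Q=P_0$,
\begin{equation}\label{mix}
|vQ^{k_0}|_2\leq\tfrac12|v|_2\qquad\text{for every row vector $v$ with sum zero.}
\end{equation}
When \eqref{mix} holds, the eigenvalue $1$ of $Q$ is simple and all the others have modulus at most $2^{-1/k_0}$. Moreover, every row of $Q^L$ is within $n^{-10}$ of the invariant probability vector in $\ell^1$.

From here on, $Z_y^k$ refers to $Q=P$, and $\rho=2/3$. By \eqref{mix}, with high probability,
\begin{equation}\label{hZ}
|h_y-2Z_y^L|\leq n^{-8}\qquad\text{for all }y.
\end{equation}
A \emph{Gamma variable} will mean one with density $xe^{-x}$ on $(0,\infty)$. Its mean is $2$, and the mean of its reciprocal is $1$.

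\begin{lemma}\label{heights}
\begin{enumerate}
\item With high probability, $\max h_y=O((\log n)^9)$.
\item The triple $(h_{u'},h_{l'},h_{w'})$ converges in law to three independent Gamma variables. The empirical distribution of the $h_y$ converges in probability to the Gamma law.
\item With high probability, $P$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Run $m=\lceil\log n\rceil$ walks of length $L$ from independent uniform starting points. If they all end at the same vertex, then each walk after the first causes a collision. Hence
\[\EE\sum_y(Z_y^L/n)^m\leq(CmL^2/n)^{m-1}\]
for an absolute constant $C$. By Markov's inequality, $\max Z_y^L\leq e^2CmL^2$ with high probability. Now apply \eqref{hZ}.

(2) Fix $K$. For $y\notin\{u,l,w\}$, Lemma~\ref{second} gives
\begin{equation}\label{trunc}
\EE(Z_y^L-Z_y^K)^2\leq\rho^K+o(1).
\end{equation}
The ancestors of $y$ up to depth $K$ are found by revealing boundedly many values of $\sigma^{-1}$. By Lemma~\ref{local}, with high probability they form a binary tree, whose edges carry independent uniform weights. The trees of boundedly many vertices, no two of which are close, are disjoint with high probability.

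Place independent Gamma variables at the leaves of such a tree, and give each other vertex the weighted sum of the values at its two in-neighbours. A Gamma variable times an independent uniform one is exponential, so the value at the root is again a Gamma variable. Its conditional mean given the weights is $2Z^K_y$, and its mean square distance from $2Z^K_y$ is $2\rho^K$. Both claims now follow from \eqref{hZ} and \eqref{trunc} on letting $K\to\infty$. For the empirical distribution, we use the asymptotic independence of pairs of trees and Chebyshev's inequality.

(3) Assume \eqref{mix}, so that $P$ has a unique closed class. If this is a proper subset, then some edge of the cycle $\sigma$ leaves it. That edge must be null, so $h_u=0$. However,
\begin{equation}\label{ends}
h_u=(1-p_{w'})h_{w'},\qquad h_l=p_{w'}h_{w'},
\end{equation}
and these are positive with high probability by (2).
\end{proof}

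\subsection{The length of the base}
The sum $\Lambda$ is sensitive to small heights. We control these by time reversal and flows, following Sabot \cite{Sa}.

\begin{lemma}\label{base}
The ratio $\Lambda/n$ tends to $1$ in probability.
\end{lemma}

\begin{proof}
Fix $M$, and let $\mathcal E$ be the event that $P$ is irreducible and that $h_u,h_l,h_{u'},h_{l'}$ lie in $[1/M,M]$. By Lemma~\ref{heights} and \eqref{ends}, its probability is close to $1$ when $M$ and $n$ are large. We work on $\mathcal E$ and allow constants to depend on $M$.

\emph{Time reversal.} For a non-null edge $e$ from $i$ to $j$, let $p_e$ be its probability and put $\check p_e=h_ip_e/h_j$. The $\check p_e$ define a chain on the reversed graph with the same invariant vector and the same eigenvalues as $P$. Its vertices with a single outgoing edge are $u$ and $l$. Applying Lemma~\ref{jac} to both chains gives
\[dp=\frac{h_{u'}h_{l'}}{h_uh_l}\,d\check p.\]
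So, given $\sigma$, the law of $\check p$ restricted to $\mathcal E$ is at most $M^4$ times the law of independent uniform variables.

\emph{A flow.} Let $B$ be the transpose of $P_0$, that is, the simple random walk run backwards. Let $\theta_e^y$ be the expected number of times that this walk crosses $e$ in $L$ steps from $y$. Put $R=\lfloor\frac1{30}\log_2n\rfloor$, and call $y$ \emph{regular} if its backward ball of radius $R$ is a tree.

The reverse of $G_\sigma$ is isomorphic to the graph defined by $c^{-1}$ and $\sigma^{-1}$, so our estimates on collisions also apply to backward balls. Each ball requires $O(n^{1/30})$ draws. Hence, with high probability, at most $n^{1/10}$ vertices are irregular and no ball has two collisions. By Lemma~\ref{one}, we then have $B^t(y,i)\leq2^{1-\min(t,R)}$ for all $t$, $y$ and $i$. Summing over $t<L$, and over pairs of times, gives
\begin{equation}\label{flow}
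\theta_e^y\leq3,\qquad\sum_e(\theta_e^y)^2=O(1),\qquad\text{and}\quad\theta_e^y\leq\tfrac12+o(1)\ \text{ if $y$ is regular.}
\end{equation}

Telescoping $\log h$ along the backward walk gives
\[\log h_y=\sum_iB^L(y,i)\log h_i+\sum_e\theta_e^y\log\frac{h_{\mathrm{head}(e)}}{h_{\mathrm{tail}(e)}}.\]
With high probability every non-null edge has $p_e\geq n^{-2}$, and so $|\log h_i|\leq n^2$ for all $i$. By \eqref{mix}, the first sum is then $m+o(1)$, where $m=\frac1n\sum\log h_i$. In the second sum, the ratio of heights is $p_e/\check p_e$ for a non-null edge. For a null edge it is bounded above and below on $\mathcal E$. Therefore
\begin{equation}\label{log}
\log h_y=m+S_y-\check S_y+O(1),
\end{equation}
where
\[S_y=\sum_{\mathrm{tail}(e)\neq u',l'}\theta_e^y(1+\log p_e),\qquad\check S_y=\sum_{\mathrm{head}(e)\neq u,l}\theta_e^y(1+\log\check p_e).\]

\emph{Moments.} Let $U$ be uniform in $[0,1]$. The function
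\[\log\EE\exp\big(a(1+\log U)+b(1+\log(1-U))\big)\]
is smooth for $a,b>-1$, and vanishes to second order at the origin. So it is $O(a^2+b^2)$ on compact sets. Condition on a $\sigma$ satisfying \eqref{flow}. It follows that $e^{sS_y}$ and $1_{\mathcal E}e^{s\check S_y}$ have bounded expectation for each fixed $s\geq-1/4$. If $y$ is regular, the same holds for each fixed $s\geq-3/2$.

By \eqref{log} and the Cauchy-Schwarz inequality, $e^{-m/8}\cdot\frac1n\sum h_y^{1/8}$ is bounded in probability. By Lemma~\ref{heights}(2), at least half of the $h_y$ exceed $1$ with high probability. So $e^{-m}$ is bounded in probability. We now apply H\"older's inequality to \eqref{log}, with exponents $6/5$ and $6$ for regular vertices, and $2$ and $2$ for the others. This shows that
\[\frac1n\sum_{y\text{ regular}}h_y^{-5/4}\qquad\text{and}\qquad n^{-1/10}\sum_{y\text{ irregular}}h_y^{-1/8}\]
are bounded in probability.

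Thus the irregular vertices contribute $O(n^{4/5})$ to $\sum1/h_y$, and the values $1/h_y$ at the regular vertices are uniformly integrable. Lemma~\ref{heights}(2) gives $\frac1n\sum1/h_y\to1$. We also have $\max1/h_y=o(n)$ in probability. So, given $h$, the variable $\Lambda/n$ has mean tending to $1$ and variance tending to $0$.
\end{proof}

\subsection{The determinant}
Consider a Poisson collection of abstract cycles $\gamma$, in which the expected number of length $k$ is $(2^k-2)/k$. Give each cycle an independent weight $\omega(\gamma)$, distributed as a product of $|\gamma|$ independent uniform variables. Define
\[W_K=\exp\Big(-\sum_{k\leq K}\frac1k\Big)\prod_{|\gamma|\leq K}\frac1{1-\omega(\gamma)}.\]

\begin{lemma}\label{half}
As $K\to\infty$, $W_K$ converges almost surely and in mean to a variable $W>0$ with $\EE W=1/2$.
\end{lemma}

\begin{proof}
For a cycle of length $k$ we have $\EE\omega^j=(j+1)^{-k}$. The exponential formula for Poisson processes gives
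\[\lim_{K\to\infty}\log\EE W_K=-1+\sum_{k\geq2}\frac1k\Big((2^k-2)\sum_{j\geq2}j^{-k}-1\Big).\]
The terms with $j=2$, together with the constants, sum to $-2\log2$. Each $j\geq3$ contributes $\log\frac{(j-1)^2}{j(j-2)}$, and these sum to $\log2$. So $\EE W_K\to1/2$.

The ratios $W_k/W_{k-1}$ are independent. For $k\geq3$ their relative variances are $O((2/3)^k)$, because $\EE(\omega/(1-\omega))^2=O(3^{-k})$. The means and variances of their logarithms satisfy the same bound. This gives convergence in mean, and almost sure convergence to a positive limit.
\end{proof}

\begin{proposition}\label{lower}
Let $Y_\infty=2W/(H_1H_2)$, where $H_1$ and $H_2$ are Gamma variables independent of each other and of $W$. Then $\liminf\PP(Y>x)\geq\PP(Y_\infty>x)$ for every $x>0$.
\end{proposition}

\begin{proof}
By \eqref{mix}, with high probability,
\[-\log\Delta=\sum_{k\geq1}\frac{\tr P^k-1}k=\sum_{k\leq L}\frac{\tr P^k-1}k+o(1).\]
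The trace is a sum of non-negative terms over closed walks. We keep only those that wind around a simple directed cycle $\gamma$ with no special vertex. Let $\omega(\gamma)$ be the product of the probabilities along $\gamma$. Fix $K$, and let $T$ be the sum of $\omega(\gamma)$ over such cycles with $K<|\gamma|\leq L$. Then
\begin{equation}\label{trace}
\sum_{k\leq L}\frac{\tr P^k}k\geq\sum_{|\gamma|\leq K}\ \sum_{j\leq L/K}\frac{\omega(\gamma)^j}j+T.
\end{equation}

A cycle of length $k\leq L$ cannot have all its edges of one colour. For each of the other $2^k-2$ colourings, Lemma~\ref{local} shows that the expected number of cycles with a marked first vertex is $1+O(L^2/n)$. Hence
\[\EE T=\sum_{K<k\leq L}\frac{1-2^{1-k}}k+o(1).\]
The same count shows that pairs of disjoint cycles contribute at most $(\EE T)^2+o(1)$ to $\EE T^2$, and that pairs of equal cycles contribute $O(\rho^K)$. Two distinct cycles through a common vertex require two collisions, by Lemma~\ref{one}. Running two walks from that vertex shows that such pairs contribute $O(L^6/n)$. So the variance of $T$ is at most $O(\rho^K)+o(1)$.

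The last argument, applied to $P_0$, shows that the cycles of length at most $K$ are pairwise disjoint with high probability. By Lemma~\ref{local}, the expected numbers of tuples of disjoint cycles converge to the factorial moments of independent Poisson variables with means $(2^k-2)/k$. By the method of moments, these cycles and their weights converge in law to the Poisson collection above.

This remains true if we first condition on the ancestors of $u'$ and $l'$ up to any fixed depth, together with their weights. Indeed, this reveals boundedly many values of $\sigma$, and with high probability no short cycle meets the revealed vertices. By \eqref{hZ} and \eqref{trunc}, the short cycles are therefore asymptotically independent of $(h_{u'},h_{l'})$.

We now combine \eqref{trace} with Proposition~\ref{dens} and Lemmas~\ref{heights} and~\ref{base}. With high probability, $Y$ is at least the product of $\exp(T-\EE T-2^{1-K})$ and a variable converging in law to $2W_K/(H_1H_2)$. The first factor is close to $1$ with probability close to $1$ when $K$ is large. Letting $K\to\infty$ completes the proof.
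\end{proof}

\subsection{Proof of Theorem~\ref{model}}
By Lemma~\ref{half}, we have $\EE Y_\infty=1$. We also have $\EE Y=1$, since $Y$ is the density of a probability measure. For any $M>0$, Proposition~\ref{lower} and Fatou's lemma give
\[\limsup\EE(Y-M)^+=1-\liminf\EE\min(Y,M)\leq1-\EE\min(Y_\infty,M).\]
The right-hand side tends to zero as $M\to\infty$. For any event $A$,
\[\MM(A)\leq M\,\PP(A)+\EE(Y-M)^+,\]
and so $\PP(A)\to0$ implies $\MM(A)\to0$. The converse follows from $\PP(A)\leq\PP(Y\leq x)+\MM(A)/x$, using Proposition~\ref{lower} and the positivity of $Y_\infty$. \qed

\section{Ratio-optimising pseudo-Anosovs}\label{ratio}

\subsection{Proof of Theorem~\ref{fill}}
For a surface of unit area and a segment of length $\ell$, the rectangles have heights and widths
\[\frac{h_j\Lambda}{\ell\sum\xi_i}\qquad\text{and}\qquad\frac{\ell\,\xi_j}{h_j\Lambda}.\]
Under $\PP$, with high probability, $\sum\xi_i\geq n/2$ and $\min\xi_j\geq1/(n\log n)$. By Lemmas~\ref{heights} and~\ref{base}, with high probability,
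\begin{equation}\label{rect}
\text{all heights are less than }\frac{(\log g)^{10}}{\ell}\text{ and all widths exceed }\frac{\ell}{g^2(\log g)^{11}}.
\end{equation}
By Theorem~\ref{model}, the same holds under $\MM$. It also holds in each non-hyperelliptic component, since the component carries at least a third of the volume. This proves (1).

For (2), take $\ell=g^{-1/2-\epsilon/2}$. Let $I$ and $I'$ be the segments of length $\ell$ running to the right and upwards from the random point. The $2\ell$-neighbourhood of the zeros has area at most $4\pi n\ell^2=o(1)$. So, with high probability, $I$ and $I'$ are two sides of an immersed square containing no zeros. By (1), a vertical segment of length $g^{1/2+\epsilon}$ meets $I$ at a distance greater than $\ell$ from its own ends. It therefore crosses the square from bottom to top. Since $\nu$ is invariant under rotation, a horizontal segment of that length likewise crosses the square from left to right. The two segments meet.

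For (3), take $\ell=g$, and suppose that the shortest saddle connection has length at most $g^{-1-\epsilon}$. Given $X$, the probability that it meets $I$ is at most $g^{-\epsilon}$. Almost surely it is not vertical. If it misses $I$, then it crosses some rectangle from one side to the other. This contradicts the bound on widths in \eqref{rect}. \qed

\subsection{Crossing of saddle connections}
Fix $\delta>0$ and put
\[A=g^{1/2+\delta},\qquad a=g^{-1-\delta},\qquad D=\log(4A/a),\qquad\eta=a^2/8A.\]
Let $\U$ be the set of unit area surfaces $X\in\Comp$ with the following two properties.
\begin{enumerate}
\item[(i)] All saddle connections of $g_{-D}X$ and of $g_DX$ are longer than $a$.
\item[(ii)] Whenever open rectangles of sizes $A\times\eta$ and $\eta\times A$ are immersed in $X$ by translations, avoiding the zeros, their open midlines of length $A$ meet.
\end{enumerate}
By Theorem~\ref{fill} and the invariance of $\nu$, we have $\nu(\U)\to1$ as $g\to\infty$.

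The set $\U$ is open. This is clear for (i). If (ii) fails along a convergent sequence of surfaces, then a subsequence of the offending rectangles converges to immersed open rectangles avoiding the zeros. Their midlines are disjoint, since a transverse intersection would persist on nearby surfaces. So (ii) also fails in the limit.

Now let $X$ have no horizontal or vertical saddle connections. The \emph{balance time} $t(e)$ of a saddle connection $e$ is the time $t$ at which its slope on $g_tX$ is $\pm1$.

\begin{lemma}\label{cross}
Suppose that $g_tX\in\U$, and that $t(e)\leq t-D$ and $t(e')\geq t+D$. Then $e$ and $e'$ cross transversely at a regular point.
\end{lemma}

\begin{proof}
On $g_{t-D}X$, let $z$ be the point of $e$ at distance $a/2$ along $e$ from one end. We claim that $z$ is at distance at least $a/2$ from every zero. Otherwise, we could follow $e$ to $z$ and then a shorter straight segment to a zero, obtaining a path of length less than $a$ between zeros. By (i), its geodesic representative is constant. Two geodesics of different lengths would then be homotopic with fixed endpoints, which is impossible in non-positive curvature.

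So the closed square of side $a/2$ centred at $z$ is immersed and contains no zeros. The slope of $e$ has absolute value at most one, and so $e$ crosses this square from left to right. On $g_tX$ the square becomes a rectangle of size $2A\times\eta$. In the same way, $e'$ crosses a rectangle of size $\eta\times2A$ from bottom to top.

By (ii), the midlines of the middle halves of these rectangles meet. The square of side $\eta$ centred at the meeting point lies in both rectangles. It is crossed by $e$ from left to right and by $e'$ from bottom to top, and the lemma follows.
\end{proof}

Every essential simple closed curve $\alpha$ has a geodesic representative that is a chain of saddle connections. Let $t(\alpha)$ be the balance time of any one of them.

\begin{proposition}\label{dist}
For distinct curves $\alpha$ and $\beta$, and any such choices,
\[d_\C(\alpha,\beta)\geq\frac1{2D}\,\big|\{t\in[t(\alpha),t(\beta)]:g_tX\in\U\}\big|.\]
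\end{proposition}

\begin{proof}
If two closed geodesics cross transversely at a regular point, then two of their lifts to the universal cover have linked endpoints. So the curves have positive intersection number. By Lemma~\ref{cross}, if $\alpha$ and $\beta$ are disjoint then no $t\in[t(\alpha)+D,t(\beta)-D]$ has $g_tX\in\U$. This proves the inequality when $d_\C(\alpha,\beta)=1$. In general, we choose a balance time for each vertex of a geodesic in $\C(S)$ and sum along it.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We have $2D=(3+4\delta)\log g+O(1)$. Choose $\delta$ small, and then $g_0$ large, so that for $g\geq g_0$
\[\nu(\U)>1-\delta\qquad\text{and}\qquad\frac{2D}{1-2\delta}\leq(3+\epsilon)\log g.\]

Let $X$ lie on a closed orbit $\gamma$ with pseudo-Anosov $f$. Then $X$ has no horizontal or vertical saddle connections. After replacing $f$ by its inverse if necessary, $f$ increases all balance times by $\ell_\T(f)$. Applying Proposition~\ref{dist} to $\alpha$ and $f^k(\alpha)$, and letting $k\to\infty$, gives
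\[\tau(f)\leq\frac{2D}{\nu_\gamma(\U)}.\]

Since $\U$ is open, there is a continuous function $\psi$ with $0\leq\psi\leq1_\U$ and $\nu(\psi)>1-\delta$. Let $\psi_T$ be its average along the flow over time $T$. By invariance, $\nu_\gamma(\psi)=\nu_\gamma(\psi_T)$. So Theorem~\ref{equi} gives
\[\limsup_{R\to\infty}\frac1{|\Gamma(R)|}\sum_{\gamma\in\Gamma(R)}|\nu_\gamma(\psi)-\nu(\psi)|\leq\int|\psi_T-\nu(\psi)|\,d\nu.\]
The right-hand side tends to zero as $T\to\infty$, by ergodicity. Hence the proportion of $\gamma\in\Gamma(R)$ with $\nu_\gamma(\U)\geq1-2\delta$ tends to $1$. This proves (1).

For (2), there is an $M$ such that, on a set of surfaces of positive measure, a systole admits a balance time in $[-M,M]$. For almost every $X$, the orbit $g_tX$ visits this set at times $t_k\to\infty$ with $t_{k+1}/t_k\to1$. It also spends a proportion $\nu(\U)$ of its time in $\U$. Proposition~\ref{dist} then gives
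\[d_\C(\sys(X),\sys(g_{t_k}X))\geq\frac{(\nu(\U)-o(1))\,t_k}{2D}.\]
Since the systole map is coarsely Lipschitz, the same lower bound holds for all large $t$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
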